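\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\lam}{\lambda}
\newcommand{\nid}{\noindent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ver}{Ver}

\title{Fusion Rings of Loop Group Representations in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the fusion categories of the loop groups of the simple, simply connected Lie groups modulo the primes $p\ge h$ that divide the shifted level. The reductions are finite braided tensor categories, and we compute their fusion rings. We also show that affine Steinberg bases always exist.
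\end{abstract}

\maketitle

\section{Introduction}

The positive energy representations of a loop group at a fixed level form a fusion category, which is defined over a cyclotomic field. Like the representation category of a finite group, it can be reduced modulo a prime, and at certain primes it ceases to be semisimple. For a finite group, Brauer's theory says what happens: the reduction is again a tensor category, it has fewer simple objects, and its Grothendieck ring is a quotient of the character ring. We establish the corresponding theory for loop groups and compute the quotient.

Let $G$ be simple and simply connected, with Coxeter number $h$, and put $\kappa=k+h^\vee$. The level $k$ fusion ring is a quotient $F_k[G]=R[G]/I_k$ of the representation ring; Douglas~\cite{douglas} computed generators of $I_k$ for every $G$. It is the Grothendieck ring of the fusion category $\cC_k[G]$, for which we use the quantum group model~\cite{ap,finkelberg}. Fix a prime $p\geq h$ dividing $\kappa$. Let $G^*$ be the simply connected group with the dual root system, and let $R[G^*]/I^*$ be the fusion ring of the semisimple category $\Ver_p(G^*)$ of~\cite{gk,gm}. The basic inner product embeds the weights of $G^*$ in those of $G$, and multiplication by $\kappa/p$ then gives a homomorphism $\psi:R[G^*]\to R[G]$. If $G$ is simply laced, then $I^*=I_{p-h}$ and $\psi$ is the Adams operation $\psi^{\kappa/p}$.

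\begin{thm}\label{thm-main}
For every $G$, every level $k$, and every prime $p\ge h$ dividing $k+h^\vee$, the fusion category $\cC_k[G]$ has a reduction modulo $p$ that is a finite braided tensor category $\cC_{k,p}[G]$. The decomposition map from $F_k[G]$ is a surjective ring homomorphism, and the fusion ring of the reduction is
\[
\Gr(\cC_{k,p}[G])=R[G]/\langle\psi(I^*)\rangle .
\]
The Cartan matrix of $\cC_{k,p}[G]$ is nonsingular and equals $\mathsf D^t\mathsf D$, where $\mathsf D$ is the decomposition matrix. The two categories have the same Frobenius--Perron dimension.
\end{thm}

\nid Here ``reduction'' has the following meaning. There is a category $\cP$ over a $p$-adic ring of integers, with finite free morphism modules and with braided tensor products and duals. Its generic fibre generates $\cC_k[G]$ under direct summands, and its special fibre is the category of projective objects of $\cC_{k,p}[G]$.

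For example, the reduction of the level $32$ category of $E_8$ modulo $31$ has $2^8$ simple objects. We prove the theorem for quantum groups at arbitrary roots of unity. At roots of order $p^a$ the reductions are symmetric, and for odd $p\geq 2h-2$ we also identify their simple objects and prove a tensor product theorem (Corollary~\ref{cor-simple}).

The computation of the ring uses bases of Steinberg type. Douglas asked whether every pair of twisted representation modules attached to faces of the alcove has an affine Steinberg basis; he obtained one when the modules are untwisted~\cite[\S3]{douglas}. We answer the question in general.

\begin{thm}\label{thm-steinberg}
For all proper subsets $S\subset T$ of the affine Dynkin diagram and all levels $k$, the pair $(Z_S,Z_T)$ has a level $k$ affine Steinberg basis.
\end{thm}

\nid The bases are given by one formula in all types. They yield explicit generators of $I_k$ and of $\langle\psi(I^*)\rangle$, equal in number to the positive long roots of $G$.

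For $SL_2$, Theorem~\ref{thm-main} is known. At prime power heights it is due to Benson, Etingof, and Ostrik~\cite{beo}, whose higher Verlinde categories were also constructed by Coulembier~\cite{coulembier}; for other heights see~\cite{stwz,decoppet}. Newton~\cite{newton} constructed symmetric higher Verlinde categories for general reductive groups from their tilting modules. We do not use that construction. The contributions here are the flat reduction at all levels and in all types, and the computation of its ring. Braun~\cite{braun} studies the ring $F_k[G]\otimes\mathbb F_p$ for $\kappa=p$; our rings are instead torsion-free quotients of $F_k[G]$. Our results have two limits. They say nothing about primes $p<h$, and they do not address Gepner's complete intersection conjecture~\cite{gepner}.

In Section~\ref{sec-bases} we construct Steinberg bases centered at an arbitrary point, and deduce Theorem~\ref{thm-steinberg}, a duality statement, and generators of the fusion ideals. In Section~\ref{sec-ring} we show that the Steinberg character defines a perfect pairing on the ring of Theorem~\ref{thm-main}. Section~\ref{sec-tilting} proves the main lemma: in the integral fusion category, the Steinberg module admits no nonzero map to any other indecomposable object. In Section~\ref{sec-reduction} we construct the reduction and compute its ring.

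\section{Steinberg bases can be centered anywhere}\label{sec-bases}

This section concerns only characters. We use the following notation.

\begin{itemize}
\item[$\scriptstyle\bullet$] $\Phi,W,\Lambda,\Lambda^+$ are the roots, Weyl group, weights, and dominant weights.
\item[$\scriptstyle\bullet$] $\alpha_i,\omega_i$ are the simple roots and fundamental weights, $\rho=\sum\omega_i$, and $C$ is the open dominant chamber.
\item[$\scriptstyle\bullet$] $|\cdot|$ is a $W$-invariant Euclidean norm, and $\hgt(y)=\langle y,\rho^\vee\rangle$.
\item[$\scriptstyle\bullet$] $R=R[G]=\ZZ[\Lambda]^W$, with the involution $\overline{e^y}=e^{-y}$.
\item[$\scriptstyle\bullet$] $\chi(y)=\sum_w(-1)^we^{wy}/\sum_w(-1)^we^{w\rho}$ for $y\in\Lambda$, and $[\lam]=\chi(\lam+\rho)$.
\item[$\scriptstyle\bullet$] $\partial:\ZZ[\Lambda]\to R$ is the $R$-linear map $e^y\mapsto\chi(y)$.
\end{itemize}

\subsection{Centered bases}

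Call $x\in\Lambda\otimes\mathbb R$ \emph{generic} if $\langle x,\alpha^\vee\rangle\notin\ZZ$ for every root $\alpha$. For generic $x$ and $w\in W$, put
\[
e_w(x)=w\sum_i\big\lceil\langle w^{-1}x,\alpha_i^\vee\rangle\big\rceil\,\omega_i .
\]
The weights in $x+wC$ are exactly those in $e_w(x)+w\Lambda^+$. Hence these $|W|$ sets partition $\Lambda$. For $x$ near the origin, we recover weights of the kind used by Hulsurkar~\cite{hulsurkar} and Steinberg~\cite{steinberg}.

Let $U$ be a finite group generated by reflections in hyperplanes of the form $\langle\cdot,\alpha^\vee\rangle=c$ with $\alpha\in\Phi$ and $c\in\ZZ$. It fixes a point $x_0$. Choose a closed chamber $C_U$ of $U$, with corresponding positive roots $\Phi_U^+$. The cone $C_U-x_0$ is a union of closed Weyl chambers; let $W^U$ be the set of $w$ with $wC\subset C_U-x_0$.

Choose a regular vector $\xi$ in the interior of that cone, and set $x=x_0-\eta\xi$ for small $\eta>0$. Then $x$ is generic. Moreover, a weight $z$ lies in $C_U$ if and only if $\langle z-x,\beta^\vee\rangle>0$ for all $\beta\in\Phi_U^+$. Therefore
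\begin{equation}\label{eq-partition}
C_U\cap\Lambda=\bigsqcup_{w\in W^U}\big(e_w(x)+w\Lambda^+\big).
\end{equation}

\begin{prop}\label{prop-basis}
For $\mu\in C_U\cap\Lambda$, let $b_\mu\in\ZZ[\Lambda]^U$ have all its weights in $\mu-\mathbb R_{\ge0}\Phi_U^+$, with $e^\mu$ having coefficient one. Then $\{b_{e_w(x)}\mid w\in W^U\}$ is an $R$-basis of $\ZZ[\Lambda]^U$.
\end{prop}

\begin{proof}
Fix $w\in W^U$ and $\nu\in\Lambda^+$, and put $e=e_w(x)$ and $\mu=e+w\nu$. Suppose that $z=\mu'+\gamma$ lies in $C_U$, where $\mu'$ is a weight of $b_e$ and $\gamma$ is a weight of $[\nu]$. Since $z-x$ pairs positively with $\Phi_U^+$,
\[
|z-x|^2\le (z-x,\,e+\gamma-x)\le |z-x|\,|e+\gamma-x|,
\]
and the first inequality is strict unless $\mu'=e$. Since $e-x\in wC$, we also have $|e+\gamma-x|\le|\mu-x|$, strictly unless $\gamma=w\nu$.

Thus $[\nu]\,b_e$ is the $U$-orbit sum of $\mu$ plus a combination of orbit sums of weights $z\in C_U$ with $|z-x|<|\mu-x|$. By~\eqref{eq-partition}, each $\mu\in C_U\cap\Lambda$ arises from exactly one pair $(w,\nu)$. The products $[\nu]\,b_e$ are therefore unitriangular with respect to the orbit sums, and form a $\ZZ$-basis.
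\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-steinberg}]
We recall the definition from~\cite{douglas}. Let $W^k_S\subset W^k_T$ be the groups generated by the reflections in the walls of the level $k$ alcove indexed by $S$ and $T$. Let $C_T\subset C_S$ be their chambers containing that alcove. The twisted representation modules are $\ZZ[\Lambda]^{W_S^k}$ and $\ZZ[\Lambda]^{W_T^k}$. One asks for a set $B_S\subset C_S\cap\Lambda$ such that the twisted irreducible characters with highest weights in $B_S$, respectively in $B_S\cap C_T$, are $R$-bases of the two modules.

Take $x_0$ fixed by $W_T^k$, and take $\xi$ in the interior of $C_T-x_0$. The same point $x$ then serves for both groups. Twisted irreducible characters satisfy the hypothesis of Proposition~\ref{prop-basis}. The set $B_S=\{e_w(x)\mid wC\subset C_S-x_0\}$ has the required properties, since $e_w(x)\in C_T$ if and only if $wC\subset C_T-x_0$.
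\end{proof}

\subsection{Duality}

Let $B$ be a commutative algebra that is finite and free over a ring $B_0$. Call a $B_0$-linear form $t:B\to B_0$ \emph{nondegenerate} if $(f,g)\mapsto t(fg)$ is a perfect pairing. Nondegeneracy is preserved by base change and by composition. The next lemma is classical~\cite{hulsurkar,kl}; the centered bases give a short proof.

\begin{lemma}\label{lemma-dual}
The form $\partial:\ZZ[\Lambda]\to R$ is nondegenerate.
\end{lemma}

\begin{proof}
For generic $x$, both $\{e^{e_w(x)}\}$ and $\{e^{e_w(-x)}\}$ are $R$-bases, by the case $U=1$. Put $y_w=w^{-1}(e_w(x)-x)$. Both $y_w$ and $\rho-y_w$ lie in $C$, and
\[
e_w(x)+e_{w'}(-x)=wy_w+w'(\rho-y_{w'}).
\]
If $w=w'$, then $\chi$ takes the value $\pm1$ on this weight. Suppose that $w\neq w'$ and that the value is nonzero. The dominant conjugate of the weight is then regular, so it has height at least $\hgt\rho$. Its height is also strictly less than $\hgt y_w+\hgt(\rho-y_{w'})$. Hence $\hgt y_w>\hgt y_{w'}$. The Gram matrix is triangular with diagonal entries $\pm1$.
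\end{proof}

\subsection{Generators of the fusion ideals}\label{sec-gens}

Let $d_\alpha\in\{1,D\}$ be the ratio of $|\alpha|^2$ to the squared length of a short root. For a positive integer $\ell$, put $\ell_\alpha=\ell/\gcd(\ell,d_\alpha)$. Let $W_\ell$ be the group generated by the reflections in the hyperplanes $\langle\cdot,\alpha^\vee\rangle\in\ell_\alpha\ZZ$. Its open fundamental alcove is
\[
A=\{y\in C\mid\langle y,\theta^\vee\rangle<\ell_\theta\},
\]
where $\theta$ is the highest root if $D\mid\ell$, and the highest short root otherwise. We assume $\rho\in A$, and write $s_0$ for the reflection in the affine wall.

Let $F$ be the free abelian group on $A\cap\Lambda$. The Kac--Walton map $R\to F$ sends $\chi(wy)$ to $(-1)^wy$ for $w\in W_\ell$ and $y\in A\cap\Lambda$. It sends $\chi(y)$ to zero if $y$ lies on a reflecting hyperplane. Its kernel $I$ is spanned by the elements
\begin{equation}\label{eq-rel}
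r(y)=\begin{cases}\chi(y)+\chi(s_0y)&\text{if }s_0y\ne y,\\ \chi(y)&\text{if }s_0y=y.\end{cases}
\end{equation}
Indeed, these lie in the kernel, and modulo them every $\chi(y)$ is zero or reduces to the alcove. So $I=\partial(\ZZ[\Lambda]^{s_0})$ is an ideal, and $F=R/I$ is a ring. For $\ell=D(k+h^\vee)$ it is $F_k[G]$.

Let $W_\theta$ be the stabilizer of $\theta$ in $W$.

\begin{cor}\label{cor-gens}
Put $x=\frac12\big(\ell_\theta-\langle\rho,\theta^\vee\rangle\big)\theta-\eta\rho$ for small $\eta>0$. The ideal $I$ is generated by the $\frac12|W\theta|$ elements $r(e_w(x)+\rho)$, where $w$ runs over the elements such that $w\rho$ is $W_\theta$-dominant and $\langle w\rho,\theta^\vee\rangle>0$.
\end{cor}

\begin{proof}
The reflection $s(\mu)=s_0(\mu+\rho)-\rho$ commutes with $W_\theta$. Take $U=W_\theta\times\langle s\rangle$ and $\xi=\rho$. Let $[\mu]_\theta$ be the irreducible character of the Levi subgroup with Weyl group $W_\theta$. For $\mu\in C_U\cap\Lambda$, set $b_\mu=[\mu]_\theta+[s\mu]_\theta$, or $b_\mu=[\mu]_\theta$ if $s\mu=\mu$.

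The $R$-linear map $f\mapsto\partial(e^\rho f)$ sends $b_\mu$ to $r(\mu+\rho)$. Every nonzero $r(y)$ equals one of these up to sign, because $r$ is alternating under $W_\theta$ and invariant under $s_0$. So this map sends $\ZZ[\Lambda]^U$ onto $I$, and Proposition~\ref{prop-basis} applies.
\end{proof}

\section{The Steinberg character controls the quotient ring}\label{sec-ring}

From now on, $p\ge h$ is a prime dividing $\ell$. Then $p\nmid D$, so the numbers $m_\alpha=\ell_\alpha/p$ are integers. Write $m_i=m_{\alpha_i}$. We need the following objects.

\begin{itemize}
\item[$\scriptstyle\bullet$] $\Phi^*=\{m_\alpha\alpha\}$ is a root system with Weyl group $W$ and Coxeter number $h$. Its weight lattice is $\Lambda^*=\bigoplus\ZZ m_i\omega_i$.
\item[$\scriptstyle\bullet$] $\rho^*,R^*,\chi^*,\partial^*$ are the objects of Section~\ref{sec-bases} for $\Phi^*$. Note that $R^*\subset R$.
\item[$\scriptstyle\bullet$] $F^*=R^*/I^*$ is the ring of Section~\ref{sec-gens} for $\Phi^*$ and the integer $p$. Its affine Weyl group is again $W_\ell$, and its alcove is again $A$. We have $\rho^*\in A$ because $p\geq h$.
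\item[$\scriptstyle\bullet$] $J=I^*R$ and $B=R/J=R\otimes_{R^*}F^*$.
\item[$\scriptstyle\bullet$] $X=\{\sum c_i\omega_i\mid 0\le c_i<m_i\}$, and $N=|X|\cdot|A\cap\Lambda^*|$.
\item[$\scriptstyle\bullet$] $\sigma=\rho^*-\rho$ is the Steinberg weight.
\end{itemize}

For $\ell=D\kappa$, the system $\Phi^*$ is $\kappa/p$ times the dual root system, and $B$ is the ring in Theorem~\ref{thm-main}. Corollary~\ref{cor-gens}, applied to $\Phi^*$, gives generators of $J$. By the Weyl denominator formula,
\begin{equation}\label{eq-st}
[\sigma]=\prod_{\alpha>0}\frac{e^{m_\alpha\alpha/2}-e^{-m_\alpha\alpha/2}}{e^{\alpha/2}-e^{-\alpha/2}} .
\end{equation}

Give $F$ the inner product for which $A\cap\Lambda$ is an orthonormal basis. If $f=\sum f_\gamma e^\gamma\in R$ and $y,z\in A\cap\Lambda$, then
\[
\langle f\chi(y),\chi(z)\rangle=\sum_{w\in W_\ell}(-1)^wf_{wz-y}=\langle\chi(y),\bar f\chi(z)\rangle .
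\]
So multiplication by $\bar f$ is adjoint to multiplication by $f$. The same holds in $F^*$. In particular, the coefficient of the unit is a nondegenerate form $\epsilon^*:F^*\to\ZZ$.

\begin{prop}\label{prop-ring}
The group $B$ is free of rank $N$. The form $(f,g)\mapsto\langle[\sigma]f,g\rangle$ on $R$ descends to a perfect pairing on $B$. Consequently $I\subset J$, and multiplication by $[\sigma]$ identifies $B$ with the ideal $[\sigma]F$ of $F$.
\end{prop}

\begin{proof}
Each dominant weight is uniquely a sum $\mu+\nu$ with $\mu\in X$ and $\nu\in\Lambda^*$ dominant. The product $[\mu]\chi^*(\nu+\rho^*)$ has leading term $e^{\mu+\nu}$. Hence $\{[\mu]\mid\mu\in X\}$ is an $R^*$-basis of $R$, which gives the first claim.

Let $\pr:\ZZ[\Lambda]\to\ZZ[\Lambda^*]$ delete the weights outside $\Lambda^*$. Define $\tau:R\to R^*$ by $\tau(\chi(y))=\chi^*(y)$ for $y\in\Lambda^*$, and $\tau(\chi(y))=0$ otherwise. Then $\tau\partial=\partial^*\pr$, and $\tau$ is $R^*$-linear. The form $\pr$ is nondegenerate. By Lemma~\ref{lemma-dual}, so is $\partial^*\pr$.

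Applying that lemma to $\partial$ as well, we obtain
\[
\Hom_{R^*}(\ZZ[\Lambda],R^*)\cong\Hom_R(\ZZ[\Lambda],R)\otimes_R\Hom_{R^*}(R,R^*)\cong\ZZ[\Lambda]\otimes_R\Hom_{R^*}(R,R^*).
\]
Under this isomorphism $\tau\partial$ corresponds to $1\otimes\tau$. Thus the map $R\to\Hom_{R^*}(R,R^*)$ defined by $\tau$ becomes an isomorphism after tensoring with the free module $\ZZ[\Lambda]$. So $\tau$ is nondegenerate, and therefore $\epsilon^*\tau$ is a nondegenerate form $B\to\ZZ$.

The orbit $W_\ell\rho^*$ lies in $\Lambda^*$. Comparing the two Kac--Walton maps gives $\langle[\sigma],g\rangle=\epsilon^*\tau(g)$, and hence
\begin{equation}\label{eq-pair}
\langle[\sigma]f,g\rangle=\epsilon^*\tau(\bar fg).
\end{equation}
The involution preserves $I^*$, since $-w_0$ preserves $A$. It therefore preserves $J$, and the pairing is perfect on $B$. Its kernel in the second variable contains $I$. Its kernel in the first variable is $\{f\mid[\sigma]f\in I\}$. Both kernels equal $J$.
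\end{proof}

\section{Tilting modules and the Steinberg block}\label{sec-tilting}

In this section we build an integral form of the fusion category and locate in it an object with character $[\sigma]$.

Let $q$ be a root of unity such that $q^2$ has order $\ell$. The loop group case is $q=e^{\pi i/D\kappa}$. Let $K$ be a finite extension of $\mathbb Q_p$ containing $q$ and the fractional power of $q$ needed for the braiding. Let $\cO$ be its ring of integers, $\pi$ a uniformizer, and $\kk$ the residue field. Put $\AA=\cO[[t]]$. We regard $\cO$ and $\AA$ as $\ZZ[v^{\pm1}]$-algebras by $v\mapsto q$ and $v\mapsto q+t$.

We work with $\Lambda$-graded modules over Lusztig's form of the quantum group. A module is \emph{tilting} if both it and its dual are filtered by Weyl modules $\Delta(\lam)$. We use the following known results.

\begin{itemize}
\item[(T1)] Over a field or a complete noetherian local ring, each tilting module is uniquely a sum of indecomposables $T(\lam)$, $\lam\in\Lambda^+$. The weight $\lam$ is the highest weight of $T(\lam)$ and has multiplicity one. Morphism modules between tilting modules are finite free and commute with base change. In particular, $T(\lam)$ over $\AA$ specializes to $T(\lam)$ over $\cO$ and over $\kk$. Tilting modules are closed under tensor products, duals, and restriction to Levi subalgebras. See~\cite{lusztig,kaneda,doty,rouquier}.

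\item[(T2)] Over a field in which $v$ is not a root of unity, $T(\lam)=\Delta(\lam)$. Over a field of characteristic zero in which $v^2$ has order $\ell'$, the Weyl factors $\Delta(\mu)$ of $T(\lam)$ satisfy $\mu+\rho\in W_{\ell'}(\lam+\rho)$~\cite{andersen}. If moreover $\ell'_\alpha$ divides $\langle\mu+\rho,\alpha^\vee\rangle$ for every $\alpha$, then $\Delta(\mu)$ is simple, projective, and injective. Indeed, it is the tensor product of the Steinberg module with a simple Frobenius pullback; see~\cite{negron} for roots of unity of arbitrary order.

\item[(T3)] The quotient of the category of tilting modules over $K$ by its negligible morphisms is a braided fusion category $\cC$. Its simple objects are the $\Delta(\lam)$ with $\lam+\rho\in A$. Its Grothendieck ring is $F$, and the class of a tilting module is the image of its character~\cite{ap,sawin}.
\end{itemize}

Unless we say otherwise, $T(\lam)$ is taken over $\cO$. We call a tilting module \emph{negligible} if it becomes zero in $\cC$, or equivalently if its character lies in $I$. Negligible modules are closed under direct summands and under tensoring with any tilting module.

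\subsection{Linkage}

The first lemma is a version of Donkin's description of blocks~\cite{donkin}. We deduce it from characteristic zero by an argument in codimension one.

\begin{lemma}\label{lemma-link}
Let $\Omega\subset\Lambda^*$ be a $W_\ell$-orbit. Either all Weyl factors $\Delta(\mu)$ of $T(\lam)$ satisfy $\mu+\rho\in\Omega$, or none do.
\end{lemma}

\begin{proof}
Let $T$ be the lift of $T(\lam)$ to $\AA$. Over the fraction field, $T$ is a sum of simple Weyl modules. Let $e$ be the projection onto those with $\mu+\rho\in\Omega$. It suffices to show that $e\in\End(T)$, since $T$ is indecomposable. The module $\End(T)$ is free over the normal domain $\AA$, so this may be checked after localizing and completing at each height one prime $\mathfrak p$. It holds there provided that, over the residue field of $\mathfrak p$, no indecomposable tilting module has Weyl factors both inside and outside $\Omega$.

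If the image of $v$ in that field is not a root of unity, this follows from (T2). This covers $\mathfrak p=(\pi)$. In the remaining cases, the residue field is a finite extension of $K$, and $v$ maps to a root of unity congruent to $q$ modulo the maximal ideal. The square of that root has order $\ell'=\ell p^j$ for some $j\in\ZZ$.

If $j\ge0$, then $W_{\ell'}\subset W_\ell$, and linkage applies. If $j<0$, then $\ell'_\alpha$ divides $m_\alpha$. Every $\Delta(\mu)$ with $\mu+\rho\in\Lambda^*$ is then simple, projective, and injective, so it is a factor of no other indecomposable module.
\end{proof}

Write $\pr_\Omega T$ for the sum of the summands of $T$ whose Weyl factors lie in $\Omega$. We now run the usual wall-crossing argument~\cite[II.7]{jantzen} inside the lattice $\Lambda^*$.

\begin{prop}\label{prop-neg}
Let $y\in\Lambda^*\cap C$. If $y\in A$, then $T(y-\rho)=\Delta(y-\rho)$. If $y\notin A$, then $T(y-\rho)$ is negligible.
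\end{prop}

\begin{proof}
We use a standard fact about reflection groups. If $x,z\in\bar A$ and $u\in W_\ell$, then $|uz-x|\ge|z-x|$, with equality only if $uz\in\mathrm{Stab}(x)z$.

Suppose $y\in A$. Any other Weyl factor of $T(y-\rho)$ would give a point of $W_\ell y$ of smaller norm, by Lemma~\ref{lemma-link}. There is none, by the fact with $x=0$. If $y$ lies on a reflecting hyperplane, the same lemma shows that $\ch T(y-\rho)\in I$. It remains to treat $y=wx$ with $x\in A\cap\Lambda^*$ and $1\ne w\in W_\ell$.

For each simple reflection $s$ of $W_\ell$, there is a point $z_s\in\bar A\cap\Lambda^*$ with stabilizer $\{1,s\}$. To see this, let $a_j$ be the coefficients of the highest coroot of $\Phi^*$; their sum is $h-1$. For $s=s_i$ with $i\neq0$, take $z_s=\rho^*-m_i\omega_i$. For $s=s_0$, we need $p-h+1$ to be a sum of the $a_j$, with repetitions allowed. This is clear if some $a_j=1$. In the other types, $G_2$, $F_4$, and $E_8$, the number $h$ is not prime and both $2$ and $3$ occur among the $a_j$.

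For $x',z'\in\bar A\cap\Lambda^*$, let $V$ be the indecomposable tilting module with extremal weight $z'-x'$. Its other weights are either conjugate to $z'-x'$ or shorter. By the fact above, the operation $T\mapsto\pr_{W_\ell z'}(T\otimes V)$ acts on characters by
\[
\chi(ux')\longmapsto\sum_{z\in\mathrm{Stab}(x')z'}\chi(uz).
\]
Let $\Theta_s$ be the composite of these operations from $x$ to $z_s$ and back. It sends $\chi(ux)$ to $\chi(ux)+\chi(usx)$. Its values are negligible, because the intermediate module has all its Weyl factors on reflecting hyperplanes.

Choose a reduced expression $w=t_1\cdots t_r$. The module
\[
M=\Theta_{t_r}\cdots\Theta_{t_1}\Delta(x-\rho)
\]
is tilting and negligible. Its character is the sum of $\chi(ux)$ over the products $u$ of all subwords. Since $wA$ is dominant, $w$ is the shortest element of $Ww$. Hence $\chi(wx)$ occurs with coefficient one. Also $u\le w$ in the Bruhat order implies $|ux|\le|wx|$, because $0\in\bar A$. So $wx-\rho$ is a maximal weight of $M$, and $T(wx-\rho)$ is a summand of $M$.
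\end{proof}

\subsection{The integral fusion category}

Put $S=T(\sigma)=\Delta(\sigma)$. It is self-dual, and it is simple in $\cC$. Let $\cT$ be the category whose objects are the tilting modules over $\cO$, and whose morphisms are the images in $\cC$ of module maps. Its morphism modules are $\cO$-lattices in those of $\cC$, and so
\begin{equation}\label{eq-hom}
\operatorname{rank}\Hom_\cT(T,T')=\langle\ch T,\ch T'\rangle .
\end{equation}
It is a rigid braided category. Its indecomposable objects are the $T(\lam)$ that are not negligible. They are pairwise nonisomorphic, and their endomorphism rings are local with residue field $\kk$. The same statements hold for $\cT_\kk=\cT\otimes_\cO\kk$.

\begin{mlemma}\label{lemma-main}
We have $\End_\cT(S)=\cO$, and $\Hom_\cT(S,T(\lam))=0$ for $\lam\ne\sigma$. Hence every nonzero morphism out of $S$ in $\cT_\kk$ is a split monomorphism.
\end{mlemma}

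\begin{proof}
The first claim holds because $S$ is a Weyl module. Let $\lam\ne\sigma$. If $\lam+\rho\in W_\ell\rho^*$, then $T(\lam)$ is negligible by Proposition~\ref{prop-neg}. Otherwise it has no Weyl factor in that orbit, by Lemma~\ref{lemma-link}. In both cases $\langle[\sigma],\ch T(\lam)\rangle=0$, and we apply~\eqref{eq-hom}. The last claim follows by decomposing the target into indecomposables.
\end{proof}

Next we determine the tensor ideal generated by $S$.

\begin{lemma}\label{lemma-ideal}
The module $T(\lam)$ is a summand of some $S\otimes T$, with $T$ tilting, if and only if $\lam\in\sigma+\Lambda^+$. The characters of these modules form a $\ZZ$-basis of $[\sigma]R$.
\end{lemma}

\begin{proof}
If $\lam-\sigma$ is dominant, then $T(\lam)$ is a summand of $S\otimes T(\lam-\sigma)$. For the converse and the last claim, it suffices by leading terms to show that $[\sigma]$ divides the character of any summand $P$ of $S\otimes T$.

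Let $\zeta\in\cO$ be obtained from $q$ by raising its $p$-primary component to the $p$-th power. Then $\zeta\equiv q$ modulo $\pi$, and $\zeta^2$ has order $\ell/p$. Lift $P$, $S$, and $T$ to $\AA$, and specialize to $K$ by $v\mapsto\zeta$. This preserves characters. Restrict to the rank one Levi subalgebra of a simple root $\alpha_i$ with $m_i\ge2$.

For quantum $\mathfrak{sl}_2$ at this parameter, the indecomposable tilting modules with highest weight at least $m_i-1$ form a tensor ideal. Their characters are divisible by the character $c_i$ of highest weight $m_i-1$. The characters of the other indecomposables are linearly independent modulo $c_i$. Apply this separately to each coset of $\ZZ\alpha_i$ in $\Lambda$. By~\eqref{eq-st}, the restriction of $S$ lies in the ideal. Hence so does the restriction of $P$, and $c_i$ divides $\ch P$.

By $W$-invariance, every factor of~\eqref{eq-st} divides $\ch P$. These factors are pairwise coprime in the factorial ring $\ZZ[\Lambda]$, so their product divides it too.
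\end{proof}

Let $\cP\subset\cT$ be the full subcategory of summands of the objects $S\otimes T$. It is closed under duals and under tensoring with $\cT$.

\begin{prop}\label{prop-proj}
The indecomposable objects of $\cP$ are the $N$ modules $T(\sigma+\mu+\nu)$ with $\mu\in X$ and $\nu+\rho^*\in A\cap\Lambda^*$. Their classes form a basis of $[\sigma]F$.
\end{prop}

\begin{proof}
Write a weight of $\sigma+\Lambda^+$ as $\sigma+\mu+\nu$, with $\mu\in X$ and $\nu\in\Lambda^*$ dominant. If $\nu+\rho^*\notin A$, then $T(\sigma+\nu)$ is negligible by Proposition~\ref{prop-neg}. So is the summand $T(\sigma+\mu+\nu)$ of $T(\sigma+\nu)\otimes T(\mu)$.

By Lemma~\ref{lemma-ideal}, the remaining $N$ modules span $[\sigma]F$. This group is free of rank $N$ by Proposition~\ref{prop-ring}. They therefore form a basis, and in particular none of them is negligible.
\end{proof}

\section{Computation of the reductions}\label{sec-reduction}

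Put $\cP_\kk=\cP\otimes_\cO\kk$. Let $\cC_p$ be the abelian category of contravariant linear functors from $\cP_\kk$ to finite dimensional vector spaces. It is the module category of a finite dimensional algebra. The functor
\[
Y:\cT_\kk\to\cC_p,\qquad Y(T)=\Hom(-,T),
\]
identifies $\cP_\kk$ with the projective objects. We first make $\cC_p$ a tensor category, and then compute its ring.

\subsection{The tensor structure}

The passage from an ideal of splitting objects to a tensor category follows~\cite[\S2]{beo}. To obtain the splitting property from the main lemma, we adapt a Perron--Frobenius argument of Kildetoft, Mackaay, Mazorchuk, and Zimmermann~\cite{kmmz}.

\begin{prop}\label{prop-tensor}
The category $\cC_p$ is a finite braided tensor category, and $Y$ is a braided monoidal functor.
\end{prop}

\begin{proof}
The category $\cT_\kk$ acts on $\cC_p$ by the exact functors
\[
(T\cdot M)(Q)=M(T^*\otimes Q).
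\]
We have $T\cdot Y(T')=Y(T\otimes T')$, so the action preserves projectives. The functor $S\cdot{}$ is faithful. Indeed, $S$ is a summand of $S\otimes S\otimes S$, so every object of $\cP_\kk$ is a summand of $S\otimes Q$ for some $Q\in\cP_\kk$.

Let $f:P_1\to P_0$ be a nonzero morphism of $\cP_\kk$. Then $S\otimes f\ne0$. By adjunction, the composite
\begin{equation}\label{eq-split}
S\longrightarrow S\otimes P_1^*\otimes P_1\xrightarrow{\ 1\otimes f\ }S\otimes P_1^*\otimes P_0
\end{equation}
is nonzero. It is a split monomorphism by Main Lemma~\ref{lemma-main}.

We claim that $P\cdot M$ is projective for all $P\in\cP_\kk$ and $M\in\cC_p$. Let $d$ be the Frobenius--Perron dimension of $\cC$. It is additive, multiplicative, and positive on the nonzero objects of $\cT_\kk$. Let $g(M)$ be the value of $d$ on the projective cover of $M$.

Suppose that $M'$ is not projective, and let $f:P_1\to P_0$ be a minimal presentation of it. Put $T=S\otimes P_1^*$. Then $T\otimes f$ is a presentation of $T\cdot M'$. By~\eqref{eq-split}, its image contains a nonzero summand of $T\otimes P_0$. Therefore
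\begin{equation}\label{eq-drop}
g(T\cdot M')<d(T)\,g(M').
\end{equation}
Now fix $M$. Among the finitely many indecomposable objects $Q$ of $\cP_\kk$, choose one that minimizes $c=g(Q\cdot M)/d(Q)$. Decomposing $T\otimes Q$ into indecomposables shows that, for every $T$,
\[
g(T\cdot(Q\cdot M))\ge c\,d(T)d(Q)=d(T)\,g(Q\cdot M).
\]
By~\eqref{eq-drop}, the object $Q\cdot M$ is projective. Taking $f=\mathrm{id}_Q$ in~\eqref{eq-split} shows that $S$ is a summand of $S\otimes Q^*\otimes Q$. Hence $S\cdot M$ is projective, and the claim follows.

The tensor product of $\cP_\kk$ extends uniquely, by projective presentations, to a right exact bifunctor on $\cC_p$. The associativity constraint and braiding extend with it. For projective $P$ we have $P\otimes M\cong P\cdot M$, since both sides are right exact in $M$ and agree on projectives. Using the braiding, the same argument gives $Y(T)\otimes M\cong T\cdot M$ for all $T$. So $Y(\mathbf 1)$ is a unit and $Y$ is braided monoidal.

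For every $M$, the functor $S\otimes M\otimes-$ is exact, because $S\otimes M$ is projective. Since $S\otimes-$ is exact and faithful, $M\otimes-$ is exact. Every object is the cokernel of a map $f$ between dualizable objects. By exactness it is itself dualizable, with dual $\ker f^*$. Finally, faithfulness embeds the endomorphism ring of the unit in $\End(S)=\kk$.
\end{proof}

\subsection{The fusion ring}

The next theorem contains Theorem~\ref{thm-main}, which is the case $q=e^{\pi i/D\kappa}$.

\begin{thm}\label{thm-general}
Let $q^2$ have order $\ell$, and let $p\geq h$ be a prime dividing $\ell$. The finite braided tensor category $\cC_p$ is a reduction of $\cC$, and has $N$ simple objects. The assignment $\ch T\mapsto[Y(T)]$ induces a ring isomorphism
\[
R/I^*R\ \cong\ \Gr(\cC_p).
\]
The complex characters of this ring are the characters of $F$ that do not vanish on $[\sigma]$. The Cartan matrix of $\cC_p$ is $\mathsf D^t\mathsf D$ and is nonsingular, and $\mathrm{FPdim}\,\cC_p=\mathrm{FPdim}\,\cC$.
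\end{thm}

\begin{proof}
Each simple object $V$ of $\cC$ is a summand of $S\otimes S\otimes V$, and is a summand of the generic fibre of a tilting module over $\cO$. So the generic fibre of $\cP$ generates $\cC$ under summands. Together with Proposition~\ref{prop-tensor}, this shows that $\cC_p$ is a reduction of $\cC$.

The tilting characters form a basis of $R$, and $Y$ is monoidal. We thus have a ring homomorphism $\delta:R\to\Gr(\cC_p)$. Let $L_P$ be the simple object with projective cover $P$. By~\eqref{eq-hom}, its multiplicity in $Y(T)$ is $\langle\ch P,\ch T\rangle$. Therefore
\begin{equation}\label{eq-delta}
\delta(g)=\sum_P\langle\ch P,g\rangle\,[L_P].
\end{equation}
Write $\ch P=[\sigma]f_P$. By Propositions~\ref{prop-ring} and~\ref{prop-proj}, the $f_P$ form a basis of $B$, and the pairing $\langle[\sigma]f,g\rangle$ is perfect on $B$. Hence $\delta$ is surjective with kernel $J$.

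The ideal $J/I$ is the annihilator of $[\sigma]$ in $F$. Since $F\otimes\mathbb C$ is a product of fields, this gives the statement about characters.

By~\eqref{eq-delta}, the decomposition matrix is $\mathsf D_{\lam,P}=\langle\ch P,[\lam]\rangle$, for $\lam+\rho\in A$. The Cartan matrix is $\langle\ch P,\ch Q\rangle$. It therefore equals $\mathsf D^t\mathsf D$. It is nonsingular because the classes $\ch P$ are independent in $F$.

The character $d$ does not vanish on $[\sigma]$, so it descends to $\Gr(\cC_p)$. It is positive on each simple object $L$, since $S\otimes L$ is a nonzero projective. Hence it is the Frobenius--Perron character of $\cC_p$, and
\[
\sum_Pd(P)\,d(L_P)=\sum_\lam d([\lam])\sum_P\mathsf D_{\lam,P}\,d(L_P)=\sum_\lam d([\lam])^2. \qedhere
\]
\end{proof}

\subsubsection*{Examples}
For $SU(2)$, put $m=\kappa/p$. The ring is obtained from $\ZZ[z+z^{-1}]$ by imposing the relation $(z^{\kappa}-z^{-\kappa})/(z^m-z^{-m})=0$. It has rank $\kappa-m$, in agreement with~\cite{beo,decoppet}.

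For $E_8$ with $p=31$, the ring $F^*$ is $\ZZ$. At level $31m-30$ the reduction therefore has $m^8$ simple objects.

For $G_2$ at level $3$ with $p=7$, let $x$ and $y$ be the characters of dimensions $7$ and $14$. Here $\sigma=2\omega_1$ and $[\sigma]=x^2-x-y-1$. The six characters of $F$ are listed in~\cite[\S2]{braun}, and $[\sigma]$ vanishes on three of them. The other three satisfy $y=x$, and the ring of the reduction is $\ZZ[x]/(x^3-3x^2-3x)$.

\subsection{Roots of unity of prime power order}

Suppose that $p$ is odd and that $q$ has order $p^{r+1}$. Choose the fractional power of $q$ to have $p$-power order as well. Modulo $\pi$, the tilting modules become those of the algebraic group $G_\kk$, and the braiding becomes the usual symmetry. So $\cC_p$ is a symmetric tensor category. Here $\Lambda^*=p^r\Lambda$, and $X$ is the set of $p^r$-restricted weights. Let $L(\lam)$ denote the simple $G_\kk$-module with highest weight $\lam$.

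\begin{cor}\label{cor-simple}
Assume in addition that $p\ge2h-2$. The simple objects $L_\lam$ of $\cC_p$ are indexed by the weights $\lam=\mu+\nu$ with $\mu\in X$ and $\nu+\rho^*\in A\cap\Lambda^*$, in such a way that $[L_\lam]=\delta(\ch L(\lam))$. If $\lam=\sum_{i=0}^rp^i\lam_i$ with $\lam_0,\dots,\lam_{r-1}$ $p$-restricted, then
\[
L_\lam\cong L_{\lam_0}\otimes L_{p\lam_1}\otimes\dots\otimes L_{p^r\lam_r}.
\]
\end{cor}

\begin{proof}
Let $G_r$ be the $r$-th Frobenius kernel. We use two results from~\cite[II.10.5 and E.9]{jantzen}. First, $\ch\Hom_{G_r}(S,M)=\tau(\ch M)$ for every finite dimensional $G_\kk$-module $M$. Second, for $\mu\in X$, the module $Q_\mu=T(2\sigma+w_0\mu)$ restricts to the $G_r$-projective cover of $L(\mu)$, and $T(2\sigma+w_0\mu+\nu)$ is the tensor product of $Q_\mu$ with the Frobenius twist of $T(\nu/p^r)$. For the weights $\nu$ in the statement, that twist is simple, with character $\chi^*(\nu+\rho^*)$. Since $\mu\mapsto\sigma+w_0\mu$ permutes $X$, these tensor products are exactly the modules of Proposition~\ref{prop-proj}.

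Write $\ch Q_\mu=[\sigma]f_\mu$. Tilting modules are determined by their characters. So in their split Grothendieck group, $Q_\mu$ is an integer combination of modules $S\otimes T$. The first result then gives, for $\mu,\mu'\in X$,
\[
\tau\big(\bar f_\mu\ch L(\mu')\big)=\ch\Hom_{G_r}(Q_\mu,L(\mu'))=\delta_{\mu\mu'}.
\]
By Steinberg's tensor product theorem, $\ch L(\mu'+\nu')=\ch L(\mu')\,\chi^*(\nu'+\rho^*)$. Equation~\eqref{eq-pair} now yields
\[
\big\langle\ch T(2\sigma+w_0\mu+\nu),\ \ch L(\mu'+\nu')\big\rangle=\delta_{\mu\mu'}\delta_{\nu\nu'}.
\]
The first claim follows from~\eqref{eq-delta}. For the second, Steinberg's theorem shows that the displayed tensor product has the class of the simple object $L_\lam$. It is therefore isomorphic to $L_\lam$.
\end{proof}

\end{document}
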